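\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{untheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\LS}{\Lambda_\Sigma}
\newcommand{\dghom}{\mathit{hom}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\ltr}{\langle\Theta\rangle}
\newcommand{\ltrp}{\langle\Theta'\rangle}
\renewcommand{\SS}{\mathit{SS}}
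\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the categorified Morelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang, Liu, Treumann and Zaslow that identifies equivariant perfect complexes on a proper toric variety with compactly supported constructible sheaves on a real vector space, subject to a condition on singular support. The variety may be singular and nonprojective, the base is any commutative noetherian ring, and the equivalence is symmetric monoidal. The main step is to cut a constructible sheaf into parallel slabs, each containing at most one lattice point of the support. By the Morse lemma, convolution with a dual cone turns each piece into a constant complex on a translate of that cone. This shows at once that the sheaf comes from the toric variety and that its counterpart there is perfect.
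\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the equivariant coherent-constructible correspondence, using the Morse lemma for sheaves as the main tool.

Recall that a toric variety $X$ with torus $T$ is determined by a fan $\Sigma$ in a real vector space $N_\bR$, whose dual $M_\bR$ contains the character lattice $M$ of $T$. Morelli \cite{M} described the equivariant $K$-theory of $X$ by constructible functions on $M_\bR$. Building on an observation of Bondal \cite{Bo}, Fang, Liu, Treumann and Zaslow \cite{FLTZ} replaced the functions by sheaves. The sheaves that occur are singled out by the conical Lagrangian
$$\LS=\bigcup_{\tau\in\Sigma}(\tau^\perp+M)\times(-\tau)\ \subset\ M_\bR\times N_\bR=T^*M_\bR .$$

\begin{untheorem}[\cite{FLTZ}]
Let $X$ be a proper toric variety over a commutative noetherian ring, with fan $\Sigma$. There is an equivalence of triangulated dg categories
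$$\kappa:\Perf_T(X)\xrightarrow{\ \sim\ }\Sh_{cc}(M_\bR;\LS),$$
where
\begin{itemize}
\item $\Perf_T(X)$ consists of the $T$-equivariant perfect complexes on $X$;
\item $\Sh_{cc}(M_\bR;\LS)$ consists of the constructible complexes on $M_\bR$ with compact support and with singular support contained in $\LS$.
\end{itemize}
The equivalence is symmetric monoidal for the tensor product on the left and convolution on the right.
\end{untheorem}

\begin{remark}
The fan need not be smooth, simplicial or projective, and the proof below makes no reduction to any of these cases.
\end{remark}

\subsection{Earlier work}

In \cite{FLTZ} the functor $\kappa$ is easy to construct, and the effort goes into finding its image. There are three steps. A double induction on the singular support, which uses specialization and the Fourier--Sato transform, shows that the sheaves in question are built from sheaves on translated cones. A theory of dualizable objects shows that their counterparts on $X$ are perfect. Finally, resolution of singularities, Chow's lemma and resolutions by line bundles show that perfect complexes have compactly supported images.

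Several other approaches have been found since. Kuwagaki \cite{Ku} proves the nonequivariant correspondence for complex toric stacks by gluing affine cases, and reaches singular varieties through their resolutions. Zhou \cite{Zh} treats smooth projective varieties by corepresenting stalks through a noncharacteristic deformation. Bai and Hu \cite{BH} carry out Zhou's argument over the sphere spectrum. Vaintrob \cite{Va} uses almost mathematics. Shende \cite{She} treats smooth toric stacks by means of the Cox construction and the invariance of sheaf categories under deformation of Weinstein pairs. These papers go beyond the Main Theorem in directions that we do not pursue.

\subsection{The proof of the main theorem}

We keep the functor of \cite{FLTZ}. It matches a sheaf $\Theta'(P)$ on $X$ with a sheaf $\Theta(P)$ on $M_\bR$ for each translated dual cone $P=m+\sigma^\vee$. The three steps above are replaced by two direct arguments.
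\begin{enumerate}
\item Each stalk of $\kappa(\cE)$ is a weight space in the cohomology of $\cE$ twisted by one of finitely many coherent sheaves. As $X$ is proper, only finitely many weights occur, so $\kappa(\cE)$ has compact support. It follows that $\kappa(\cO)$ is the skyscraper at the origin.
\item Let $\sigma$ be a maximal cone. If a compactly supported sheaf $G$ has singular support in the directions $-\sigma^\circ$ only over one point $m$, then the Morse lemma gives
$$G\star\Theta(\sigma^\vee)\cong\Gamma_c(G)\otimes\Theta(m+\sigma^\vee).$$
The level sets of a generic linear function in $\sigma$ cut any $F\in\Sh_{cc}(M_\bR;\LS)$ into finitely many such pieces. Since convolution with $\Theta(\sigma^\vee)$ corresponds to restriction to the affine chart of $\sigma$, this proves generation and perfectness together.
\end{enumerate}
Argument (1) is in Section \ref{sec:stalks} and argument (2) is in Section \ref{sec:morse}. From microlocal sheaf theory we need only the two textbook statements (M1) and (M2) below. No result of the papers above on the correspondence is assumed.

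Many of the ingredients have a history. Section \ref{sec:theta} is the construction of \cite[Section 3]{FLTZ}, which we prove again for completeness. Its monoidal structure is obtained from Minkowski sum and Day convolution, as in \cite{BH}. Convolution with a cone is the microlocal cut-off of Kashiwara--Schapira and Tamarkin, used to localize on $X$ in \cite{Ku,BH}, and Lemma \ref{lem:one} is a relative of the propagation result \cite[Proposition 5.2.1]{KS}. The twisting sheaves in (1) are those of Thomsen \cite{Th} and Bondal \cite{Bo}, and for smooth projective $X$ the stalk formula is in substance the one in \cite{Zh}. The closest antecedent of (2) is Treumann's work \cite{Tr}, which relates the Morse filtrations and microlocal stalks of a sheaf already known to be $\kappa(\cE)$ to the Klyachko filtrations and fibers of $\cE$. What we add is the use of (1) and (2) to determine the image of $\kappa$.

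\section{Notation and conventions}

The base $\sfR$ is a nonzero commutative noetherian ring. All functors are derived. This section also states the standard results that we use.

\subsection{Categories}

We consider $\sfR$-linear dg categories up to quasi-equivalence, that is, as $\sfR$-linear $\infty$-categories. Functors and monoidal structures are understood in this sense. We write $\dghom$ for complexes of morphisms. A \emph{thick} subcategory is a full triangulated subcategory closed under direct summands.

For a poset $\bGamma$, let $\bGamma_\sfR$ be its linearization: $\dghom(P,Q)$ is $\sfR$ if $P\le Q$ and is zero otherwise. Let $\Perf(\bGamma_\sfR)$ be the thick subcategory of dg modules generated by the representable modules. For an idempotent-complete triangulated dg category $D$ we have the following formal facts.
\begin{enumerate}
\item[(C1)] Restriction identifies exact $\sfR$-linear functors $\Perf(\bGamma_\sfR)\to D$ with functors $\bGamma\to D$. If $\bGamma_\sfR\to D$ is fully faithful, its extension is an equivalence onto the thick subcategory generated by the image \cite[Section 7]{To}.
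\item[(C2)] An associative, commutative, order-preserving operation on $\bGamma$ extends to a nonunital symmetric monoidal structure on $\Perf(\bGamma_\sfR)$, called Day convolution. If $D$ is symmetric monoidal, then (C1) extends nonunital symmetric monoidal functors to nonunital symmetric monoidal functors \cite[Section 4.8.1]{Lu}.
\item[(C3)] A nonunital symmetric monoidal equivalence between categories that have units is a symmetric monoidal equivalence \cite[Section 5.4.4]{Lu}.
\end{enumerate}

\subsection{Toric geometry and coherent sheaves}

Let $M$ and $N$ be dual lattices of rank $n\geq1$; the case $n=0$ is trivial. Let $\Sigma$ be a finite fan of strongly convex rational cones in $N_\bR$, and let $X$ be its toric variety over $\sfR$. For $\sigma\in\Sigma$, let $\sigma(1)\subset N$ be the set of primitive generators of its rays. The interior of a set $P$ is written $P^\circ$. Thus $\sigma^\vee$ and $(\sigma^\vee)^\circ$ are defined by the inequalities $\langle y,v\rangle\ge0$ and $\langle y,v\rangle>0$ respectively, for $v\in\sigma(1)$.

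Let $z^m$ be the monomial of weight $m$ in $\sfR[M]$. Put $A_\sigma=\sfR[\sigma^\vee\cap M]$, and let $j_\sigma:X_\sigma=\Spec A_\sigma\hookrightarrow X$ be the affine chart. Equivariant quasicoherent sheaves on $X_\sigma$ are $M$-graded $A_\sigma$-modules. We write $\cQ_T(X)$ for the derived dg category of equivariant quasicoherent sheaves. An object is \emph{perfect} if on each $X_\sigma$ it is isomorphic to a bounded complex of equivariant vector bundles. For the following facts see \cite[Chapters 1 and 2]{Fu} and \cite[3.2.1]{EGA}.
\begin{enumerate}
\item[(T1)] For $\sigma,\tau\in\Sigma$ we have $\sigma^\vee+\tau^\vee=(\sigma\cap\tau)^\vee$ and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$.
\item[(T2)] For $\sigma,\tau\in\Sigma$ there is $u\in\sigma^\vee\cap(-\tau^\vee)\cap M$ with $\tau\cap u^\perp=\sigma\cap\tau$. For such $u$ we have $A_{\sigma\cap\tau}=A_\tau[z^u]$.
\item[(T3)] Suppose $X$ is proper. Then every cone of $\Sigma$ is a face of an $n$-dimensional cone of $\Sigma$, and the total cohomology of a bounded complex with coherent cohomology sheaves is a finitely generated $\sfR$-module.
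\end{enumerate}

\subsection{Constructible and microlocal geometry}

Let $\Sh(M_\bR)$ be the derived dg category of sheaves of $\sfR$-modules on $M_\bR$. An object is \emph{constructible} if it is bounded, has perfect stalks, and has locally constant cohomology along a subanalytic Whitney stratification. For a locally closed subset $Z$, we write $F_Z$ for $F|_Z$ extended by zero. We fix an orientation, so that the dualizing complex $\omega$ of $M_\bR$ is $\sfR[n]$, and we abbreviate $\Gamma_c(M_\bR;F)$ to $\Gamma_c(F)$.

The convolution $F\star G$ is the proper pushforward of $F\boxtimes G$ along addition. It is a symmetric monoidal structure, whose unit is the skyscraper $\delta$ at the origin. The K\"unneth formula makes $\Gamma_c$ symmetric monoidal. Base change gives
\begin{equation}\label{eq:conv}
(F\star\omega_U)_x\cong\Gamma_c(x-U;F)[n],\qquad F\star\omega\cong\Gamma_c(F)\otimes\omega ,
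\end{equation}
the first naturally in the open set $U$.

The singular support $\SS(F)$ of a bounded complex $F$ is as in \cite{KS}. It depends only on the underlying complex of sheaves of abelian groups, so the next two statements hold for every $\sfR$.
\begin{enumerate}
\item[(M1)] \emph{The Morse lemma} \cite[Corollary 5.4.19]{KS}. Let $F$ have compact support, let $\varphi:M_\bR\to\bR$ be smooth, and let $s<t$. If $(y,-d\varphi_y)\notin\SS(F)$ whenever $s\le\varphi(y)\le t$, then
$$\Gamma_c(\{\varphi<s\};F)\to\Gamma_c(\{\varphi<t\};F)$$
is an isomorphism.
\item[(M2)] \emph{Cutting by a half-space.} Let $0\ne\xi\in N_\bR$, and let $H$ be $\{\xi\ge t\}$ or $\{\xi<t\}$. Suppose $(y,-\xi)\notin\SS(F)$ for all $y\in\partial H$. Then every point of $\SS(F_H)$ has the form $(y,\eta+c\xi)$, with $y\in\overline H$, $(y,\eta)\in\SS(F)$ and $c\ge0$, where $c=0$ unless $y\in\partial H$.
\end{enumerate}
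Statement (M2) is the estimate \cite[Proposition 5.4.14(i)]{KS} for the tensor product $F\otimes_\bZ\bZ_H$. For both choices of $H$, the nonzero covectors in $\SS(\bZ_H)$ form the set $\partial H\times\bR_{>0}\,\xi$.

\section{Categories of $\Theta$-sheaves}
\label{sec:theta}

In this section the fan is arbitrary.

\subsection{The poset of translated cones}

Let $\bGamma$ be the collection of subsets $m+\sigma^\vee\subset M_\bR$, with $m\in M$ and $\sigma\in\Sigma$, ordered by inclusion. By (T1) it is closed under Minkowski sum.

\begin{definition}
For $P=m+\sigma^\vee\in\bGamma$, put
$$\Theta(P)=\omega_{P^\circ}\in\Sh(M_\bR),\qquad\Theta'(P)=j_{\sigma*}(z^m\cO_{X_\sigma})\in\cQ_T(X).$$
Let $\ltr$ and $\ltrp$ be the thick subcategories generated by these objects. For fixed $\sigma$, let $\ltr_\sigma$ and $\ltrp_\sigma$ be the thick subcategories generated by those with $P=m+\sigma^\vee$, $m\in M$.
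\end{definition}

The sheaf $\Theta'(P)$ is flat, and its module of sections over $X_\tau$ is $z^mA_{\sigma\cap\tau}\subset\sfR[M]$. An inclusion $P\subset Q$ gives canonical maps $\Theta(P)\to\Theta(Q)$ and $\Theta'(P)\to\Theta'(Q)$, so $\Theta$ and $\Theta'$ are functors on $\bGamma$.

\subsection{Morphisms and products}

\begin{proposition}\label{prop:ext}
Let $P,Q\in\bGamma$. If $P\subset Q$, then $\dghom(\Theta(P),\Theta(Q))$ and $\dghom(\Theta'(P),\Theta'(Q))$ are both $\sfR$ in degree zero, generated by the canonical maps. Otherwise both are acyclic.
\end{proposition}

\begin{proof}
Write $P=m+\sigma^\vee$ and $Q=m'+\tau^\vee$. Then $Q$ is the intersection of the half-spaces $H_v=\{y\mid\langle y-m',v\rangle\ge0\}$ for $v\in\tau(1)$. Choose $u$ as in (T2). The points $m+ku$ with $k\ge0$ lie in $P$, and
\begin{equation}\label{eq:escape}
\text{for $k\gg0$, the point $m+ku$ lies outside every $H_v$ with $P\not\subset H_v$.}
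\end{equation}
Indeed, if $v\notin\sigma$ then $\langle u,v\rangle<0$. If $v\in\sigma$ then $\langle u,v\rangle=0$, and $P\not\subset H_v$ forces $m\notin H_v$.

The first complex is $\Gamma(P^\circ;\sfR_{Q^\circ})$, the fiber of the restriction map
$$\sfR=\Gamma(P^\circ;\sfR)\to\Gamma(P^\circ\setminus Q^\circ;\sfR).$$
If $P\subset Q$, the set $P^\circ\setminus Q^\circ$ is empty. Otherwise it is the union of the convex sets $P^\circ\setminus H_v^\circ$ over those $v$ with $P\not\subset H_v$, and there is at least one such $v$. By \eqref{eq:escape}, a point of $P^\circ$ close to $m+ku$ belongs to all these sets. Their union is therefore star-shaped, and the restriction map is an isomorphism.

By adjunction, the second complex is the derived hom of graded $A_\tau$-modules from $z^mA_{\sigma\cap\tau}$ to $z^{m'}A_\tau$. By (T2), the source is the increasing union of the free modules $z^{m+ku}A_\tau$. So the complex is the homotopy limit over $k$ of the weight spaces $(z^{m'}A_\tau)_{m+ku}$, with transition maps given by $z^{-u}$. If $P\subset Q$, this is the constant system $\sfR$. Otherwise the system is eventually zero, by \eqref{eq:escape}.
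\end{proof}

\begin{proposition}\label{prop:product}
There are isomorphisms
$$\Theta(P)\star\Theta(Q)\cong\Theta(P+Q),\qquad\Theta'(P)\otimes\Theta'(Q)\cong\Theta'(P+Q)$$
that make $\Theta$ and $\Theta'$ nonunital symmetric monoidal functors.
\end{proposition}

\begin{proof}
The second isomorphism is multiplication in $\sfR[M]$. On a chart $X_\upsilon$ it is, up to a shift of weights, the identity $A_{\sigma\cap\upsilon}\otimes_{A_\upsilon}A_{\tau\cap\upsilon}=A_{\sigma\cap\tau\cap\upsilon}$ from (T1). It is natural, associative and commutative.

Addition $P^\circ\times Q^\circ\to(P+Q)^\circ$ is a surjective submersion with convex fibers, so integration along the fibers gives the first isomorphism. Integration also identifies each $\Gamma_c(\Theta(P))$ with $\sfR$, and the canonical maps induce the identity of $\sfR$. By Proposition \ref{prop:ext}, $\Gamma_c$ is therefore faithful on the objects $\Theta(P)$. Rescale each isomorphism by a unit, if necessary, so that it induces the multiplication $\sfR\otimes\sfR\to\sfR$ on $\Gamma_c$. The diagrams expressing naturality, associativity and commutativity then commute after applying $\Gamma_c$, and hence commute.

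There are no higher coherences to check. By Proposition \ref{prop:ext}, the objects isomorphic to some $\Theta(P)$ have discrete mapping spaces, so they form an ordinary category, and this category is closed under $\star$. The same holds for $\Theta'$.
\end{proof}

\begin{theorem}\label{thm:kappa}
There is a nonunital symmetric monoidal equivalence $\kappa:\ltrp\to\ltr$ with $\kappa\circ\Theta'\cong\Theta$. It carries $\ltrp_\sigma$ onto $\ltr_\sigma$.
\end{theorem}

\begin{proof}
By (C1), (C2) and the two propositions, $\Theta'$ and $\Theta$ extend to nonunital symmetric monoidal equivalences from $\Perf(\bGamma_\sfR)$ to $\ltrp$ and to $\ltr$. Compose the second with the inverse of the first.
\end{proof}

\subsection{Perfectness and singular support}

\begin{proposition}\label{prop:perfect}
An object $\cE\in\cQ_T(X)$ is perfect on $X_\sigma$ if and only if $\cE\otimes\Theta'(\sigma^\vee)\in\ltrp_\sigma$. Moreover, $\Perf_T(X)\subset\ltrp$.
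\end{proposition}

\begin{proof}
An equivariant vector bundle on $X_\sigma$ is a graded summand of a finite sum of modules $z^mA_\sigma$: choose a graded surjection from such a sum, and take the weight zero part of any splitting. Hence the perfect complexes on $X_\sigma$ form the thick subcategory generated by the $z^mA_\sigma$. The fully faithful functor $j_{\sigma*}$ carries this subcategory onto $\ltrp_\sigma$. Since $j_{\sigma*}j_\sigma^*\cE\cong\cE\otimes\Theta'(\sigma^\vee)$, the first assertion follows.

The \v Cech complex of the affine cover exhibits $\cE$ as a finite iterated extension of shifts of the objects $j_{\sigma*}j_\sigma^*\cE$. This gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:ss}
Every object of $\ltr$ is constructible, with singular support in $\LS$.
\end{proposition}

\begin{proof}
These conditions pass to cones and summands, so it suffices to consider $\Theta(P)$ with $P=m+\sigma^\vee$. This sheaf is clearly constructible. It is obtained from $\omega$ by cutting successively by the half-spaces $\{y\mid\langle y-m,-v\rangle<0\}$ for $v\in\sigma(1)$. Apply (M2) with $\xi=-v$ at each stage. Its hypothesis holds because the covectors produced so far lie in $-\sigma$, and $v\notin-\sigma$.

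We find that each $(y,\eta)\in\SS(\Theta(P))$ has $y\in P$, and that $-\eta$ is a nonnegative combination of those $v\in\sigma(1)$ with $\langle y-m,v\rangle=0$. So $(y,\eta)\in(m+\tau^\perp)\times(-\tau)$ for the face $\tau=\sigma\cap(y-m)^\perp$.
\end{proof}

\section{Coherent-constructible dictionary---stalks and the unit}
\label{sec:stalks}

For $x\in M_\bR$, let $\cK_x$ be the equivariant sheaf whose sections over $X_\sigma$ are spanned by the monomials $z^\ell$ with $x+\ell\in(\sigma^\vee)^\circ$. This condition reads
$$\langle\ell,v\rangle\ge1-\lceil\langle x,v\rangle\rceil\qquad\text{for all }v\in\sigma(1),$$
so $\cK_x$ is the sheaf attached to a $T$-invariant Weil divisor. It is coherent, since on $X_\sigma$ it is a submodule of some $z^mA_\sigma$. Only finitely many sheaves $\cK_x$ occur as $x$ ranges over a bounded set.

\begin{proposition}\label{prop:stalk}
For $\cE\in\ltrp$, $x\in M_\bR$ and $\ell\in M$ we have
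$$\kappa(\cE)_{x+\ell}[-n]\cong\Gamma(X;\cE\otimes\cK_x)_\ell ,$$
where the subscript on the right denotes the part of weight $\ell$.
\end{proposition}

\begin{proof}
Both sides are exact $\sfR$-linear functors of $\cE$, so by (C1) it suffices to compare their restrictions to $\bGamma$. For $P=m+\sigma^\vee$, the complex $\Gamma(X;\Theta'(P)\otimes\cK_x)$ is the module $z^m\cK_x(X_\sigma)$, which is spanned by the $z^\ell$ with $x+\ell\in P^\circ$. Thus both sides send $P$ to $\sfR$ in degree zero if $x+\ell\in P^\circ$, and to zero otherwise. Both send inclusions to the identity between nonzero values.
\end{proof}

\begin{corollary}\label{cor:compact}
Suppose $X$ is proper.
\begin{enumerate}
\item If $\cE$ is perfect, then $\kappa(\cE)$ has compact support.
\item We have $\kappa(\cO)\cong\delta$. In particular $\delta\in\ltr$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a bounded set $B$ with $B+M=M_\bR$. Since $\cE$ is perfect, $\cE\otimes\cK_x$ is bounded with coherent cohomology sheaves. By (T3), only finitely many weights occur in its cohomology. As there are finitely many sheaves $\cK_x$ with $x\in B$, one finite set $S\subset M$ contains all these weights. By Proposition \ref{prop:stalk}, the stalks of $\kappa(\cE)$ vanish outside the bounded set $B+S$. This proves (1).

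By the \v Cech complex, $\kappa(\cO)$ is a finite iterated extension of shifts of the $\Theta(\sigma^\vee)$. Its cohomology sheaves are therefore constant along each open ray from the origin. By (1) it is supported at the origin, say $\kappa(\cO)\cong C\otimes\delta$ for a complex $C$ of $\sfR$-modules. Applying $\kappa$ to $\cO\otimes\Theta'(M_\bR)\cong\Theta'(M_\bR)$ gives $C\otimes\omega\cong\omega$. Hence $C\cong\sfR$.
\end{proof}

\section{Morse theory of convolution with a cone}
\label{sec:morse}

Fix an $n$-dimensional cone $\sigma\in\Sigma$.

\begin{definition}
A point $y\in M_\bR$ is \emph{critical} for a bounded complex $F$ if $(y,-\eta)\in\SS(F)$ for some $\eta\in\sigma^\circ$.
\end{definition}

The only cone of $\Sigma$ that meets $\sigma^\circ$ is $\sigma$, and $\sigma^\perp=0$. So if $\SS(F)\subset\LS$, then every critical point of $F$ is a lattice point of its support. This is all that we shall use of the condition on singular support.

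\subsection{Sheaves with one critical point}

\begin{lemma}\label{lem:one}
Let $m\in M$, and let $G$ be a bounded complex with compact support and no critical point other than $m$. Then
$$G\star\Theta(\sigma^\vee)\cong\Gamma_c(G)\otimes\Theta(m+\sigma^\vee).$$
\end{lemma}

\begin{proof}
The canonical map $\Theta(\sigma^\vee)\to\omega$ induces a map
$$f:G\star\Theta(\sigma^\vee)\to G\star\omega\cong\Gamma_c(G)\otimes\omega .$$
Fix $x\in M_\bR$ and put $W=x-(\sigma^\vee)^\circ$. By \eqref{eq:conv}, the stalk of $f$ at $x$ is the $n$-fold shift of $\Gamma_c(W;G)\to\Gamma_c(G)$. We claim that this map is an isomorphism if $m\in W$, and that its source vanishes if $m\notin W$.

For $k\ge1$ put
$$\varphi_k(y)=\sum_{v\in\sigma(1)}e^{k\langle y-x,v\rangle},\qquad W_k=\{\varphi_k<\tfrac12\}.$$
On $W$ the functions $\varphi_k$ decrease to zero, and off $W$ they are at least $1$. So $W$ is the increasing union of the $W_k$, and $H^*_c(W;G)=\varinjlim H^*_c(W_k;G)$. At every point, $d\varphi_k$ is a strictly positive combination of all the generators of $\sigma$, and so lies in $\sigma^\circ$. Hence $(y,-d\varphi_k)\notin\SS(G)$ for $y\ne m$.

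If $m\notin W$, then $\varphi_k(m)\geq1$, and (M1) on the interval $[0,\frac12]$ gives $\Gamma_c(W_k;G)=0$. If $m\in W$, then $\varphi_k(m)<\frac12$ for $k\gg0$. Take $t>\frac12$ larger than all values of $\varphi_k$ on the support of $G$. Then (M1) on $[\frac12,t]$ shows that $\Gamma_c(W_k;G)\to\Gamma_c(G)$ is an isomorphism. The claim follows on passing to the limit.

Now $m\in W$ exactly when $x$ lies in the open set $U=(m+\sigma^\vee)^\circ$. Thus $f$ is an isomorphism over $U$, and its source has zero stalks off $U$. The source is therefore $\Gamma_c(G)\otimes\omega_U$.
\end{proof}

\subsection{Cutting into slabs}

\begin{theorem}\label{thm:slabs}
If $F\in\Sh_{cc}(M_\bR;\LS)$, then $F\star\Theta(\sigma^\vee)\in\ltr_\sigma$.
\end{theorem}

\begin{proof}
Let $S\subset M$ be a finite nonempty set containing the lattice points of the support of $F$. It contains all critical points of $F$. Choose $\xi\in\sigma^\circ$ taking distinct values on $S$. Number the points of $S$ and choose real numbers $t_i$ so that
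$$t_0<\xi(m_1)<t_1<\xi(m_2)<\dots<\xi(m_r)<t_r$$
and the support of $F$ lies in $\{t_0<\xi<t_r\}$. Let $L_i$ be the slab $\{t_{i-1}\le\xi<t_i\}$. The exact triangles
$$F_{\{\xi<t_{i-1}\}}\to F_{\{\xi<t_i\}}\to F_{L_i}\to$$
exhibit $F$ as a finite iterated extension of the $F_{L_i}$. It suffices to show that each $F_{L_i}\star\Theta(\sigma^\vee)$ lies in $\ltr_\sigma$.

We first check that cutting has created no critical points. Neither wall of $L_i$ contains a critical point of $F$, so $(y,-\xi)\notin\SS(F)$ for $y$ on either wall. By (M2), applied once for each wall, every point of $\SS(F_{L_i})$ has the form $(y,\eta+c\xi)$ with $y\in\overline{L_i}$, $(y,\eta)\in\SS(F)$ and $c\ge0$. If $\eta+c\xi\in-\sigma^\circ$, then
$$\eta\in-\sigma^\circ-c\xi\subset-\sigma^\circ ,$$
so $y$ is critical for $F$. Hence $F_{L_i}$ has no critical point other than $m_i$, and Lemma \ref{lem:one} gives
\begin{equation}\label{eq:pieces}
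F_{L_i}\star\Theta(\sigma^\vee)\cong\Gamma_c(L_i;F)\otimes\Theta(m_i+\sigma^\vee).
\end{equation}

Finally, $F_{L_i}$ is constructible with compact support. Choose a locally finite triangulation along whose open simplices it is constant \cite[Proposition 8.2.5]{KS}. This exhibits $\Gamma_c(L_i;F)$ as a finite iterated extension of shifts of stalks of $F$, so it is a perfect complex of $\sfR$-modules. The right side of \eqref{eq:pieces} therefore lies in $\ltr_\sigma$.
\end{proof}

\begin{example}
Let $n=1$, $\sigma=\bR_{\ge0}$ and $F=\sfR_{[0,1]}$. The only critical point is $1$. Cutting at $\frac12$ gives the pieces $\sfR_{[0,1/2)}$ and $\sfR_{[1/2,1]}$, whose compactly supported cohomologies are $0$ and $\sfR$. So $F\star\Theta(\sigma^\vee)\cong\Theta(1+\sigma^\vee)$.
\end{example}

\section{Perfect complexes and compactly supported sheaves}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{thm:kappa} and Proposition \ref{prop:perfect}, $\kappa$ is defined and fully faithful on $\Perf_T(X)$. By Proposition \ref{prop:ss} and Corollary \ref{cor:compact}(1), it takes $\Perf_T(X)$ into $\Sh_{cc}(M_\bR;\LS)$.

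For essential surjectivity, let $F\in\Sh_{cc}(M_\bR;\LS)$. Given $P=m+\tau^\vee\in\bGamma$, use (T3) to choose an $n$-dimensional cone $\sigma\in\Sigma$ containing $\tau$. Then $\sigma^\vee+P=P$, so
$$F\star\Theta(P)\cong\bigl(F\star\Theta(\sigma^\vee)\bigr)\star\Theta(P).$$
This lies in $\ltr$, by Theorem \ref{thm:slabs} and because $\ltr$ is closed under convolution. It follows that $F\star G\in\ltr$ for every $G\in\ltr$. By Corollary \ref{cor:compact}(2) we may take $G=\delta$. Thus $F\cong\kappa(\cE)$ for some $\cE\in\ltrp$.

For each $n$-dimensional cone $\sigma$, Theorem \ref{thm:slabs} now gives
$$\kappa\bigl(\cE\otimes\Theta'(\sigma^\vee)\bigr)\cong F\star\Theta(\sigma^\vee)\in\ltr_\sigma .$$
So $\cE\otimes\Theta'(\sigma^\vee)\in\ltrp_\sigma$, and $\cE$ is perfect on $X_\sigma$ by Proposition \ref{prop:perfect}. Every affine chart lies in one of these, so $\cE$ is perfect.

It remains to consider the monoidal structure. The categories $\ltrp$ and $\ltr$ contain the units $\cO$ and $\delta$, so by Theorem \ref{thm:kappa} and (C3) the equivalence between them is symmetric monoidal. Since $\Perf_T(X)$ contains $\cO$ and is closed under tensor product, $\kappa$ restricts to a symmetric monoidal equivalence $\Perf_T(X)\cong\Sh_{cc}(M_\bR;\LS)$.
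\end{proof}

\begin{remark}
The proof also describes $\cE$ in terms of $F$. By \eqref{eq:pieces}, the restriction $\cE|_{X_\sigma}$ is an iterated extension of the complexes $\Gamma_c(L_i;F)\otimes z^{m_i}A_\sigma$. In particular, $\Gamma_c(L_i;F)$ is the part of weight $m_i$ in the fiber of $\cE$ at the fixed point of $X_\sigma$. This is the Morse-theoretic form of the description of these fibers by microlocal stalks in \cite{Tr}.
\end{remark}

\end{document}
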